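# On Unitary Two-Way Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-way quantum automata of Kondacs and Watrous are reversible: every step is unitary, and the only measurement asks whether the machine has stopped. They simulate deterministic automata. No simulation was known for probabilistic automata, or for the automata of Ambainis and Watrous, which may measure and reset a quantum register. It was even open whether a unitary automaton that halts on all inputs can recognize palindromes.

We show that unitary automata simulate both models. Every halting automaton of either kind with exponential expected time has a halting unitary counterpart of linear size, whose acceptance probability is within any prescribed $\varepsilon$ on every input. The time condition is automatic for probabilistic automata and for algebraic amplitudes. The proof uses a quantum walk on runs with real weights. As a side result, intermediate measurements can be eliminated from machines with classical heads and a work tape of any prescribed length, including lengths below $\log n$.

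## 1 Introduction

**Reversibility and measurements.** A reversible machine cannot forget. For deterministic two-way devices this costs no expressive power: Kondacs and Watrous [12] made automata reversible, and Dartois, Fournier, Jecker and Lhote [7] did the same for transducers.

In quantum computation, forgetting is done by measuring. The two-way quantum automata of [12], which we call *unitary automata*, measure only to find out whether they have halted. The *2QCFA* of Ambainis and Watrous [1] have a classical head and a finite quantum register, which they can measure and reset at will. They include the two-way probabilistic automata (*2PFA*).

The known algorithms for these last two models rely heavily on forgetting. Freivalds' 2PFA [10] and the 2QCFA for palindromes [1] repeat an experiment that almost never succeeds, and discard every failed attempt. A unitary automaton cannot discard them, and has no room to store them.

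**The problem.** Can unitary automata nevertheless recognize all the languages of 2PFA and 2QCFA? Palindromes are the standard test case. Watrous [18] gave a unitary automaton that accepts every non-palindrome with probability 1 and runs forever on palindromes. Yakaryılmaz and Say [19] record as open whether a unitary automaton can recognize this language while halting on all inputs.

We answer both questions positively, for bounded two-sided error, halting with probability 1, and 2QCFA with algebraic amplitudes or exponential expected time. The simulation also preserves acceptance probabilities up to $\varepsilon$, with a linear number of states.

**The outline of a weighted computation.** The tree-outline construction of [7] avoids erasing wrong guesses by walking around the tree of runs. Every edge has two sides. A dead branch is entered along one side and left along the other, and comparing the two sides singles out the accepting run.

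Our construction, for runs with real weights, has a similar shape. Each configuration has a forward weight $\psi$, received from the initial configuration, and a backward weight $\chi$, received from the halting ones. We give each configuration two sides, carrying the amplitudes $\psi+\chi$ and $\psi-\chi$, and we connect the sides by reflections. The resulting vector is almost stationary, and it leaks exactly the weights of the halting configurations.

It remains to start the automaton in this vector. We put a path of geometrically decreasing weights in front of the computation. The vector is then close to the initial configuration, so no preparation, restart or counter is needed.

**Related work.** Traversing a tree of configurations goes back to Sipser [15], and was used for reversibility in [12, 13] before [7].

Products of local reflections are the quantum walks of Szegedy [16]. Their stationary vectors have been described by electrical flows and potentials [3, 6] and by the catalysts of Belovs, Jeffery and Yolcu [5]. Our vector is of this kind. A walk on a line with geometric weights is used for error reduction in [4]. What we add is a way to read the answer from such a walk with finite memory, and to guarantee that it halts.

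For space at least $\log n$, intermediate measurements were eliminated by Fefferman and Remscrim [9] and by Girish, Raz and Zhan [11]. Tupker [17] recently treated one-sided error. These results also control the running time, but they need logarithmic memory. To our knowledge, no general simulation was known below that bound. We refer to [2] for a survey of quantum automata.

**Organization of the paper.** Section 2 defines the models. Section 3 proves the simulation and its consequences from one lemma, whose construction is given in Section 4. Section 5 treats work tapes, and Section 6 lists the remaining questions. Two technical proofs are in the appendix.

## 2 Quantum and linear automata

An input $w$ of length $n$ is written as $\vdash w\dashv$ on the cells $0,\dots,n+1$. As in [12], the tape is circular. Every automaton has a finite set $Q$ of states, an initial state $q_0$, and disjoint sets of accepting and rejecting states, together called *halting*. It also has a function $D:Q\to\{-1,0,1\}$: on entering $q$, the head moves by $D(q)$. A *configuration* is a pair $(q,i)$ of a state and a cell. We write $e_0$ for $(q_0,0)$ and identify configurations with basis vectors.

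We denote by $p_{\mathcal M}(w)$ the probability that $\mathcal M$ accepts $w$. The automaton is *halting* if it halts with probability 1 on every input. It recognizes a language $L$ with error $\varepsilon<1/2$ if $p_{\mathcal M}\ge1-\varepsilon$ on $L$ and $p_{\mathcal M}\le\varepsilon$ outside $L$.

**Unitary automata.** A *unitary automaton* has a unitary matrix $U_\sigma$ on $\mathbb C^Q$ for each tape symbol $\sigma$. If cell $i$ holds $\sigma$, one step maps
$$(q,i)\ \longmapsto\ \sum_{q'}U_\sigma(q',q)\,\bigl(q',\,i+D(q')\bigr).$$
After each step, a measurement tells whether the state is accepting, rejecting or neither. The computation continues in the last case only. This is the simple form of the model of [12].

**Automata with measurements.** A *2QCFA* has a register $\mathbb C^d$, initially in state $|0\rangle$. For each non-halting state $q$ and symbol $\sigma$, it has a finite list of pairs $(K,q')$, where the $K$ are $d\times d$ matrices with $\sum K^\dagger K=I$. If the register holds the density matrix $\rho$, the pair $(K,q')$ is chosen with probability $\operatorname{tr}(K\rho K^\dagger)$. The automaton then enters $q'$, and the register becomes $K\rho K^\dagger$, normalized.

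This includes the definition of [1], up to a factor 3 in the number of states. A *2PFA* is a 2QCFA with $d=1$. The *size* of a 2QCFA is $|Q|d^2$. It is *exponential* if its expected running time is at most $C^{n+1}$ for some constant $C$.

We write Hermitian matrices in the real orthonormal basis formed by the matrices $E_{aa}$, $(E_{ab}+E_{ba})/\sqrt2$ and $\mathrm i(E_{ab}-E_{ba})/\sqrt2$, for $a<b$. The Euclidean norm is then the Frobenius norm, and each map $\rho\mapsto K\rho K^\dagger$ is a real matrix.

**Linear automata.** A *linear automaton* has an arbitrary real matrix $L_\sigma$ on $\mathbb R^Q$ for each symbol. The entry $L_\sigma(q',q)$ is the weight of the transition from $q$ to $q'$. We require that:

- no transition enters $q_0$ or leaves a halting state;
- $q_0$ has transitions only on $\vdash$;
- $D$ vanishes on $q_0$ and on the halting states.

The other states, and their configurations, are called *inner*. On a given input, one step is a matrix $T$ on configurations, defined by the same formula as for unitary automata.

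A *flow* on this input is a pair $(\psi,\chi)$ of real vectors such that:

1. the series $\sum_{t\ge0}T^te_0$ converges to $\psi$;
2. $\chi=\psi$ on the halting configurations, and $\chi=T^\top\chi$ on all others.

Both vectors vanish on the configurations with state $q_0$ other than $e_0$. Let $\psi_{\rm acc}$ and $\psi_{\rm rej}$ be the restrictions of $\psi$ to the accepting and rejecting configurations. We set
$$\eta=\|\psi_{\rm acc}\|^2+\|\psi_{\rm rej}\|^2,\qquad \delta^2=\frac12\sum_{\kappa\text{ inner}}\bigl(\psi(\kappa)^2+\chi(\kappa)^2\bigr).$$

A *guard* is an isolated path from $e_0$ to a halting configuration. Formally, it is a sequence $e_0=g_0,g_1,\dots,g_r$ of configurations, with $g_r$ halting, such that:

- for $1\le j\le r$, row $g_j$ of $T$ has exactly one non-zero entry, in column $g_{j-1}$;
- for $1\le j<r$, column $g_j$ has exactly one non-zero entry.

**Example.** Take a co-deterministic one-way automaton, give weight 1 to each transition, and consider an accepted word. Then $\psi$ is the indicator of the tree of initial runs, and $\chi$ is the indicator of the accepting run. The pair $(\psi+\chi,\psi-\chi)$ is $(1,1)$ on the dead branches and $(2,0)$ on the accepting run. So whatever enters a dead branch comes back, and only the accepting run carries a net flow. The tree outline has a similar feature.

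## 3 Results on unitary automata

This section contains the main results. They rely on Lemma 6, proved in Section 4, which turns a linear automaton into a unitary one. That automaton accepts with probability about $\|\psi_{\rm acc}\|^2/\eta$ whenever $\delta$ is small.

### 3.1 Eliminating measurements

The simulation assumes exponential expected time. The next lemma, proved in Appendix A, shows that this usually comes for free.

**Lemma 1.** *A halting 2QCFA is exponential if it is a 2PFA, or if the entries of its matrices are algebraic numbers.*

**Theorem 2.** *Let $\mathcal M$ be a halting exponential 2QCFA of size $m$, and let $0<\varepsilon<1$. There is a halting unitary automaton $\mathcal U$ with $O(m/\varepsilon^4)$ states such that*
$$|p_{\mathcal U}(w)-p_{\mathcal M}(w)|\le\varepsilon\quad\text{for every input }w.$$
*With probability at least $1-2\varepsilon$, it halts within $2^{O(n)}$ steps. Its amplitudes are real, and they are algebraic if those of $\mathcal M$ are.*

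**Proof.** We build a linear automaton whose halting weights are nearly proportional to $\sqrt p$ and $\sqrt{1-p}$, where $p=p_{\mathcal M}(w)$. We then exhibit a flow with small $\delta$.

*Square roots.* Let $k=\lceil16/\varepsilon^2\rceil$. Let $\mathcal M'$ be a 2QCFA that starts on $\dashv$ and runs $\mathcal M$ independently $k$ times. It then returns to $\dashv$ and halts there, in a state that records the number $J$ of accepting runs. Its initial state has direction 0, and its halting states can be entered only on $\dashv$. Its state set $Q'$ has $O(k^2|Q|)$ elements, and its expected time is at most $C^{n+1}$ for some $C$.

Put
$$\alpha=\mathbb E\sqrt{J/k},\qquad\beta=\mathbb E\sqrt{1-J/k}.$$
Jensen's inequality gives $\alpha^2+\beta^2\le1$. Since $\alpha+\beta\ge1$, we also have $\alpha^2+\beta^2\ge1/2$. For $p>0$,
$$\mathbb E\bigl|\sqrt{J/k}-\sqrt p\bigr|\le\frac{\mathbb E|J/k-p|}{\sqrt p}\le\frac1{\sqrt k}.$$
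The same holds for rejection. Hence, for every $p$,
$$\alpha\ge\sqrt p-\varepsilon/4,\qquad\beta\ge\sqrt{1-p}-\varepsilon/4.\tag{1}$$

*The linear automaton.* Fix a rational $s>0$ with $s\le\varepsilon/24$, $sC\le1$ and $2d|Q'|s^2\le1$. The automaton $\mathcal L$ has an accepting state $h_a$, two rejecting states $h_r$ and $h_g$, and three parts.

- The *body* has one state for each pair of a non-halting state of $\mathcal M'$ and a basis matrix. Its transitions are the maps $\rho\mapsto K\rho K^\dagger$ of $\mathcal M'$. A transition of $\mathcal M'$ that halts with $J=j$ is replaced by
$$\rho\ \longmapsto\ \operatorname{tr}(K\rho K^\dagger)\bigl(\sqrt{j/k}\;h_a+\sqrt{1-j/k}\;h_r\bigr).$$
- The *fuse* is a single right-moving state $f$. It is entered from $q_0$ and loops on input letters. On $\dashv$ it passes to the initial state of $\mathcal M'$ with register $|0\rangle\langle0|$. All these transitions have weight $s$.
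- The *guard* is a right-moving state $g$. It behaves like $f$, except that its weights are $s^2$ and it passes to $h_g$ on $\dashv$.

The path through $g$ is a guard in the sense of Section 2. Write $\theta=s^{n+2}$ for the total weight of the fuse.

*Forward weights.* For $1\le i\le n+1$ we have $\psi(f,i)=s^i$ and $\psi(g,i)=s^{2i}$.

At a configuration of $\mathcal M'$, the vector $\psi$ is $\theta$ times the sum, over all times, of the unnormalized density matrices there. These matrices are positive semidefinite, so their norms are at most their traces. All the traces add up to the expected running time. The series defining $\psi$ therefore converges, and its part on the body has norm at most $\theta C^{n+1}\le s$.

The only non-zero halting weights are on cell $n+1$. They are $\theta\alpha$ for $h_a$, $\theta\beta$ for $h_r$, and $\theta^2$ for $h_g$. Thus
$$\eta=\theta^2(\alpha^2+\beta^2+\theta^2)\in[\theta^2/2,\,1].$$

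*Backward weights.* Let a run of $\mathcal M'$ that halts with $J=j$ earn the payoff
$$\theta\bigl(\alpha\sqrt{j/k}+\beta\sqrt{1-j/k}\bigr)\in[0,\theta],$$
and let an infinite run earn 0. From any configuration of $\mathcal M'$, reachable or not, the expected payoff with register $\rho$ is $\operatorname{tr}(B\rho)$ for a Hermitian matrix $0\le B\le\theta I$.

We take these matrices $B$ as the values of $\chi$ on the body, and put $\chi=\psi$ on the halting configurations. Conditioning on the first step shows that $\chi=T^\top\chi$ on the body. The squared norm of this part of $\chi$ is at most $\theta^2d|Q'|(n+2)\le s^2$.

The equation $\chi=T^\top\chi$ now determines $\chi$ on the remaining configurations. In particular, $\chi(f,0)=\chi(g,0)=0$, and for $1\le i\le n+1$,
$$\chi(f,i)=s^{n+2-i}\,\theta(\alpha^2+\beta^2),\qquad\chi(g,i)=s^{2(n+2-i)}\,\theta^2.$$

The fuse and the guard contribute four geometric sums to $2\delta^2$, each at most $s^2/(1-s^2)\le\frac32s^2$. The body contributes at most $2s^2$. Hence $\delta\le2s$.

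*Conclusion.* Let $\mathcal U$ be the automaton given by Lemma 6. It is halting because of the guard. We have
$$\frac{\|\psi_{\rm acc}\|}{\sqrt\eta}\ge\frac{\alpha}{\sqrt{1+\theta^2}}\ge\alpha-s.$$
Take $\tau=\lceil2\theta^{-2}\ln(16/\varepsilon)\rceil=2^{O(n)}$. By Lemma 6 and (1), the probability $P$ of accepting within $\tau$ steps satisfies
$$\sqrt P\ \ge\ \sqrt p-\varepsilon/4-3s-\varepsilon/8\ \ge\ \sqrt p-\varepsilon/2.$$
So $P\ge p-\varepsilon$. In the same way, $\mathcal U$ rejects within $\tau$ steps with probability at least $1-p-\varepsilon$. This gives both the approximation and the time bound. The claims on size and amplitudes follow from Lemma 6. ∎

### 3.2 Probabilistic automata and palindromes

For probabilistic automata the halting hypothesis can be dropped. Here we use the results of [7] directly.

**Lemma 3.** *For every 2PFA there is a halting 2PFA with the same acceptance probabilities.*

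**Proof.** We may assume that the automaton $\mathcal M$ walks back along the tape instead of crossing an endmarker. Label each cell $i$ with the set of states $q$ such that a halting state is reachable from $(q,i)$. This labelling is definable in monadic second-order logic. It is therefore computed by a deterministic two-way transducer [8], and hence by a reversible one [7, Corollary 5].

Run $\mathcal M$ on the labelled word, and reject as soon as the current state is missing from the current label. This does not change the acceptance probability, and the run now halts with probability 1.

As in the composition theorem [7, Theorem 1], the labelled word need not be written down. The next or previous letter is obtained by running the reversible transducer forwards or backwards. These deterministic detours terminate and do not affect the probabilities. ∎

**Corollary 4.** *Let $L$ be recognized with bounded error by a 2PFA, or by a halting 2QCFA that is exponential or has algebraic amplitudes. For every $\varepsilon>0$, some halting unitary automaton recognizes $L$ with error at most $\varepsilon$. In particular, this holds for the language of palindromes over $\{a,b\}$.*

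**Proof.** By Lemmas 1 and 3, we may assume that the automaton is halting and exponential. Reduce its error to $\varepsilon/2$ by a majority vote over repeated runs, and apply Theorem 2 with $\varepsilon/2$. Ambainis and Watrous [1] give a halting 2QCFA with algebraic amplitudes that recognizes palindromes with bounded error. ∎

### 3.3 Non-deterministic automata

The linear simulation of deterministic automata in [12] extends to non-deterministic ones. This cannot be obtained by determinizing first, since that costs exponentially many states even for two-way targets [14].

**Corollary 5.** *For fixed $\varepsilon>0$, the language of a two-way non-deterministic automaton with $m$ states is recognized with error at most $\varepsilon$ by a halting unitary automaton with $O(m)$ states.*

**Proof.** We use the standard restart technique (see [19]). A 2PFA works in rounds, each starting from the initial configuration. At each step it abandons the round with probability $1/2$. Otherwise it follows a random transition, and the round fails if there is none. It accepts if the simulated run does.

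After a failed or abandoned round, it tosses on each cell a coin with success probability $(\varepsilon/2)(6m)^{-m}$. It rejects if all $n+2$ tosses succeed, and starts a new round otherwise.

An accepted word has an accepting run of length at most $m(n+2)$, so each round accepts it with probability at least $(6m)^{-m(n+2)}$. A round rejects with at most $\varepsilon/2$ times that probability. Other words are rejected with probability 1. This halting 2PFA has $O(m)$ states and error at most $\varepsilon/2$, so Lemma 1 and Theorem 2 apply. ∎

## 4 The weighted outline construction

We now prove the lemma behind these results. Note that the automaton it produces depends only on the local weights. The flow appears only in the analysis.

**Lemma 6.** *Given a linear automaton $\mathcal L$ with $m$ states, one can construct a unitary automaton $\mathcal U$ with at most $2m$ states. Its amplitudes are rational functions, over $\mathbb Q$, of the weights of $\mathcal L$. On every input where $\mathcal L$ has a flow with $0<\eta\le1$, the following hold.*

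1. *The probability $P_\tau$ that $\mathcal U$ accepts within $\tau$ steps satisfies*
$$\sqrt{P_\tau}\ \ge\ \frac{\|\psi_{\rm acc}\|}{\sqrt\eta}-\delta-(1+\delta)\exp(-\eta\tau).$$
*The same holds for rejection, with $\psi_{\rm rej}$.*
2. *If $\mathcal L$ has a guard on this input, then $\mathcal U$ halts with probability 1.*

**Proof.** *The automaton.* The states of $\mathcal U$ are $q_0$, the halting states of $\mathcal L$, and two copies $q^+,q^-$ of each inner state $q$. We set $D(q^\pm)=\pm D(q)$. The copy $q^+$ follows a transition of $\mathcal L$, and $q^-$ goes back along it.

View $L_\sigma$ as a linear map from the span of $q_0$ and the states $q^+$ to the span of the states $q^-$ and the halting states. Let $R_\sigma$ be the orthogonal reflection that fixes the graph $\{(a,L_\sigma a)\}$ and negates its orthogonal complement. We define $U_\sigma$ as $R_\sigma$ followed by the exchange of $q^+$ and $q^-$ for all inner $q$. This is a real orthogonal matrix, with entries rational in those of $L_\sigma$.

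*One step.* Fix an input. Let $X$ be spanned by the non-halting configurations of $\mathcal L$, and $Y$ by the configurations whose state is not $q_0$. Then $T$ maps $X$ to $Y$, and each inner configuration has one copy in each space.

We identify the configuration space of $\mathcal U$ with $X\oplus Y$. For inner $q$, the configuration $(q^+,i)$ is the copy of $(q,i)$ in $X$, and $(q^-,i-D(q))$ is its copy in $Y$. The graph of $T$ is then the orthogonal sum, over the cells, of the graphs of the maps $L_\sigma$.

Exchanging $q^+$ with $q^-$ and moving the head sends each copy of $(q,i)$ to the other one. So one step of $\mathcal U$ is
$$W=SR,$$
where $R$ is the reflection about the graph of $T$, and $S$ swaps the two copies of every inner configuration.

The orthogonal complement of the graph is $\{(T^\top b,-b):b\in Y\}$. Hence every vector has a unique expression as on the left below, and
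$$R\,(a+T^\top b,\ Ta-b)=(a-T^\top b,\ Ta+b).\tag{2}$$

*The outline of a flow.* We have $\psi=e_0+T\psi$. Moreover, $T^\top\chi$ equals $\chi$ on non-halting configurations and vanishes on halting ones. Pairing the first equation with $\chi$ gives
$$\chi(e_0)=\langle\chi,\psi\rangle-\langle T^\top\chi,\psi\rangle=\eta.$$

Take $a=\psi|_X$ and $b=\chi|_Y$, so that $Ta=\psi|_Y$ and $T^\top b=\chi|_X$. Define
$$\varphi=\bigl((\psi+\chi)|_X,\ (\psi-\chi)|_Y\bigr).$$
This vector vanishes on the halting configurations, since $\chi=\psi$ there. We can write $\varphi=(1+\eta)e_0+\varphi'$, where $\varphi'$ is supported on the copies of inner configurations and $\|\varphi'\|=2\delta$.

By (2), the reflection $R$ exchanges $\psi+\chi$ and $\psi-\chi$. On inner configurations, $S$ exchanges them back. Therefore
$$W\varphi=\varphi-2\eta\,e_0+2\psi_{\rm acc}+2\psi_{\rm rej}.\tag{3}$$

*Reading the leak.* Let $V$ be $W$ followed by the projection on non-halting configurations. Let $E$ be $W$ followed by the projection on accepting ones. For a vector $\zeta$ supported on non-halting configurations, put
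$$N_\tau(\zeta)=\Bigl(\sum_{t<\tau}\|EV^t\zeta\|^2\Bigr)^{1/2}.$$
This is a seminorm, and $N_\tau(e_0)^2=P_\tau$. Since $W$ is unitary, $N_\infty(\zeta)\le\|\zeta\|$.

Set
$$\lambda=\frac{1-\eta}{1+\eta},\qquad\xi=e_0+\frac{\varphi'}2,$$
so that $0\le\lambda\le\exp(-\eta)$ and $\|\xi-e_0\|=\delta$. By (3), we have $V\varphi=\varphi-2\eta e_0$ and $E\varphi=2\psi_{\rm acc}$. Hence
$$(I-\lambda V)\varphi=\frac{2\eta}{1+\eta}\bigl(\varphi+(1-\eta)e_0\bigr)=\frac{4\eta}{1+\eta}\,\xi.$$
As $V$ is a contraction and $\lambda<1$, we can invert $I-\lambda V$ by a geometric series and apply $E$:
$$\sum_{t\ge0}\lambda^tEV^t\xi=\frac{1+\eta}{2\eta}\,\psi_{\rm acc}.$$

Apply the Cauchy–Schwarz inequality separately to the terms with $t<\tau$ and those with $t\ge\tau$. Since $(1-\lambda^2)^{-1/2}=(1+\eta)/(2\sqrt\eta)$, we obtain
$$\frac{\|\psi_{\rm acc}\|}{\sqrt\eta}\ \le\ N_\tau(\xi)+\lambda^\tau\|\xi\|\ \le\ N_\tau(e_0)+\delta+(1+\delta)\lambda^\tau.$$
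This proves the first claim for acceptance. The proof for rejection is identical.

For the second claim, the guard forces every vector that stays in the machine forever to be orthogonal to $e_0$. The details are in Appendix B. ∎

## 5 Machines with a work tape

The construction is local, so it also applies in the presence of a work tape. We use a circular work tape with one read-only marker and $\ell$ cells, initially blank. The length $\ell$ is given in advance, which avoids constructibility questions for small space bounds. The function $D$ now gives the moves of both heads.

In a *unitary* or *linear machine*, the cells hold symbols from a finite alphabet $\Gamma$, and the matrix of a step acts on the state and the scanned work symbol. In a *machine with measurements*, the heads are classical and each cell holds a system $\mathbb C^d$, with $d\ge2$ and blank $|0\rangle$. The matrices $K$ act on the register and the scanned cell. In all cases, a separate matrix or list is used on the marker, and it does not act on the tape.

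**Theorem 7.** *Let $\mathcal M$ be a machine with measurements and algebraic amplitudes, and let $0<\varepsilon<1$. There is a unitary machine $\mathcal U$ with the following property. For every input $w$ and every $\ell$ such that $\mathcal M$ halts with probability 1 on $w$ with $\ell$ cells, so does $\mathcal U$, and their acceptance probabilities differ by at most $\varepsilon$.*

**Proof.** We adapt the proof of Theorem 2.

*The outline.* Define $\mathcal U$ from a linear machine as in Section 4. The reflections now act on pairs of a state and a work symbol, and $q^-$ reverses the moves of both heads. A step of the linear machine is a block-diagonal matrix followed by a permutation of the configurations, so again $W=SR$.

The rest of the proof of Lemma 6 uses only this identity and the fact that $\chi$ vanishes on the configurations with state $q_0$ other than $e_0$. We check that fact below.

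*The body.* Let $\mathcal M'$ repeat $\mathcal M$ as before. It now starts with its heads on $\vdash$ and on the marker. After each run it clears the tape and returns there, and it can halt only there.

Let $\Gamma$ be our basis of Hermitian $d\times d$ matrices, with $|0\rangle\langle0|$ as the blank. Tensor products of basis matrices form an orthonormal basis for the whole tape. So $\mathcal M'$ gives a linear machine, and we treat its halting transitions as before.

Put $N=(n+2)(\ell+1)|\Gamma|^\ell$. The linear machine has $O(N)$ configurations, and each row of its matrix has $O(1)$ non-zero entries. By Appendix A, the expected time of $\mathcal M'$ is at most $C^N$, for a constant $C$.

*The fuse and the guard.* We need an isolated path of length at least $N$. Number the symbols $0,\dots,G$, with 0 the blank. We use four states: $\mathsf{back}$ moves the work head left, $\mathsf{inc}$ and $\mathsf{next}$ move it right, and $\mathsf{sweep}$ moves the input head right. Away from $\vdash$, the only transition is $\mathsf{sweep}\to\mathsf{sweep}$. On $\vdash$, the transitions are as follows.

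- On the marker: $q_0\to\mathsf{back}$, $\mathsf{back}\to\mathsf{sweep}$, $\mathsf{sweep}\to\mathsf{next}$, $\mathsf{next}\to\mathsf{inc}$, and $\mathsf{inc}$ exits.
- On a cell, leaving its symbol unchanged: $\mathsf{sweep}\to\mathsf{next}$ and $\mathsf{next}\to\mathsf{sweep}$.
- On a cell: $(\mathsf{back},0)\to(\mathsf{back},0)$, $(\mathsf{inc},G)\to(\mathsf{inc},0)$, and $(\mathsf{inc},\gamma)\to(\mathsf{back},\gamma+1)$ for $\gamma<G$.

This program first checks that the tape is blank. It then counts through all $|\Gamma|^\ell$ tape contents, making $\ell+1$ sweeps of the input for each. It exits with a blank tape after $r\ge N$ steps. Its transitions are injective, so each of its configurations has at most one successor and at most one predecessor.

The fuse is a copy of this program with weights $s$, which exits into the body. The guard is a second copy with weights $s^2$, which exits into $h_g$. Put $\theta=s^r$.

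*The flow.* The halting weights are again $\theta\alpha$, $\theta\beta$ and $\theta^2$. They lie on configurations with a blank tape. Define $\chi$ on the body by expected payoffs, where the payoff is earned only if a final measurement finds the tape blank. The corresponding matrices still lie between 0 and $\theta I$.

On the two copies of the program, propagate $\chi$ backwards along the transitions, and set it to 0 where the program never exits. Because of the initial check, $\chi$ vanishes on every configuration with state $q_0$ other than $e_0$.

Every inner coordinate of $\chi$ is $O(\theta\sqrt N)$. Therefore
$$2\delta^2\le3s^2+\theta^2C^{2N}+O(\theta^2N^2).$$
Since $\theta\le s^N$ and $N\ge2$, a sufficiently small constant $s$ gives $\delta\le2s$ for all $w$ and $\ell$. We conclude as in Theorem 2. ∎

## 6 Conclusion

Our construction turns linear computations into unitary ones. As a result, the restriction to unitary steps does not prevent two-way automata from doing what 2PFA and exponential 2QCFA do with bounded error, and the cost in states is linear.

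Three questions remain. First, our automata take exponential time even when the simulated one is fast, and we do not know whether polynomial time can be preserved. Second, the simulation introduces a small two-sided error, so it does not preserve one-sided error. Third, the general automata of [20] combine a quantum head with intermediate measurements. Their density matrices are indexed by pairs of cells, so they do not give linear automata in our sense. Whether unitary automata can simulate them is left open.

## Appendix A. Proof of Lemma 1

**Probabilistic automata.** Let $N=|Q|(n+2)$, and let $\pi$ be the least positive transition probability. From every reachable configuration, some path of length at most $N$ halts, and it has probability at least $\pi^N$. The expected time is therefore at most $N\pi^{-N}$.

**Algebraic amplitudes.** Let $A$ be the real $N\times N$ matrix of one step on non-halting configurations, written in the Hermitian basis. Its entries belong to a fixed finite subset of a number field, and each row has $O(1)$ non-zero entries. Using only these facts, we show that the expected time is $2^{O(N)}$. For an automaton, $N=O(n+1)$.

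Let $v$ be the initial basis vector and $u$ the trace functional, whose coordinates are 0 or 1. The probability of still running after $t$ steps is $u^\top A^tv$. This linear recurrent sequence tends to 0, so it decays exponentially. Its generating function is thus analytic at $z=1$, where its value is the expected time. This function equals $F(z)/H(z)$, with
$$H(z)=\det(I-zA),\qquad F(z)=u^\top\operatorname{adj}(I-zA)\,v.$$
Expand $F$ and $H$ in powers of $z-1$. If $H_j$ is the first non-zero coefficient of $H$, the expected time is $F_j/H_j$.

The sum of the absolute values of the coefficients of a determinant is at most the product of the corresponding sums over its rows. So all coefficients of $F$ and $H$ have modulus $2^{O(N)}$, under every embedding of the number field into $\mathbb C$.

Choose a fixed positive integer $c$ such that the entries of $cA$ are algebraic integers. Then $c^NH_j$ is a non-zero algebraic integer, so the product of its conjugates has modulus at least 1. It has boundedly many conjugates, each of modulus $2^{O(N)}$. Hence $|H_j|\ge2^{-O(N)}$, and $F_j/H_j\le2^{O(N)}$. ∎

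## Appendix B. Halting of the outline

We prove the second claim of Lemma 6, that is, $V^te_0\to0$.

Consider $V$ as a contraction of the complex space of non-halting configurations. An eigenvector of a contraction with eigenvalue of modulus 1 is also an eigenvector of its adjoint. The orthogonal complement of these eigenvectors is therefore invariant under $V$, and $V$ has spectral radius less than 1 on it. It suffices to show that each of these eigenvectors vanishes at $e_0$.

Let $V\zeta=\mu\zeta$ with $|\mu|=1$. No norm is lost in this step, so $W\zeta=\mu\zeta$. Write $\zeta=(x,y)$ and $R\zeta=(x',y')$. By (2), there are $a$ and $b$ with
$$x+x'=2a,\qquad x-x'=2T^\top b,\qquad y+y'=2Ta,\qquad y'-y=2b.\tag{4}$$
The equation $SR\zeta=\mu\zeta$ gives:

- $y=y'=0$ on halting configurations;
- $y'=\mu x$ and $x'=\mu y$ on inner configurations;
- $x'(e_0)=\mu x(e_0)$.

**Along the guard.** We show by downward induction that $y(g_j)=y'(g_j)=0$ for $j=r,\dots,1$. This holds for the halting configuration $g_r$.

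Suppose it holds for $g_j$. By (4), both $Ta$ and $b$ vanish at $g_j$. The row condition in the definition of a guard gives $a(g_{j-1})=0$. If $j\ge2$, the column condition also gives $(T^\top b)(g_{j-1})=0$. Then $x$ and $x'$ vanish at the inner configuration $g_{j-1}$, and hence so do $y$ and $y'$.

For $j=1$ we obtain $a(e_0)=0$, that is, $(1+\mu)\,x(e_0)=0$. This settles every case except $\mu=-1$.

**The case $\mu=-1$.** Put $c=T^\top b=(x-x')/2$, so that $c(e_0)=x(e_0)$. On inner configurations we have
$$b=\frac{y'-y}2=\frac{x'-x}2=-c,$$
and on halting configurations $b=0$. Let $A:X\to X$ be $T$ followed by deleting the halting coordinates. The two facts above say that $c=-A^\top c$. Hence, for every $t$,
$$c(e_0)=(-1)^t\,c^\top A^te_0.$$
The series defining $\psi$ converges, so $A^te_0\to0$. Therefore $x(e_0)=c(e_0)=0$. ∎
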